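\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1:} \emph{#2}\ }

\begin{document}

\title{Infinitely many solitary waves for nonlinear Dirac equations\\ under Berestycki--Lions conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Dirac equation with scalar self-interaction
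\begin{equation}\tag{$*$}
i\partial_t\psi=-i\alpha\cdot\nabla\psi+m\beta\psi-f(\bar\psi\psi)\beta\psi\quad\text{in }\R\times\R^N,
\end{equation}
where $N\geq2$, $m>0$, and $f$ is a continuous function with $f(0)=0$. Given a frequency $\omega\in(0,m)$, we assume only that $\int_0^\zeta f>(m-\omega)\zeta$ for some $\zeta>0$. We prove that for every $k\geq0$ there is an exponentially decaying solitary wave of frequency $\omega$ whose scalar density $\bar\psi\psi$ vanishes on exactly $2k$ spheres. No sign, monotonicity, growth or Ambrosetti--Rabinowitz condition is imposed on $f$.

The main tool is an energy with a logarithmic correction, which is monotone at large radii, where $\bar\psi\psi>0$, whatever $f$ is. It gives decaying solutions which turn arbitrarily many times around the origin, a priori bounds, and a maximum principle.

We also show that the assumption is sharp. For instance, when $f$ is a polynomial it is necessary and sufficient for the conclusion.
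\end{abstract}

\tableofcontents

\section{Introduction}

Let $N\geq2$ and $m>0$. Given a continuous function $f$, with primitive $F(\sigma):=\int_0^\sigma f$, we look for solitary waves of
\begin{equation}\label{eq:NLD}
i\partial_t\psi=-i\alpha\cdot\nabla\psi+m\beta\psi-f(\bar\psi\psi)\beta\psi\quad\text{in }\R\times\R^N .
\end{equation}
Here $\bar\psi\psi=\psi^*\beta\psi$ and
$$
\beta=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
\alpha_j=\begin{pmatrix}0&e_j^*\\ e_j&0\end{pmatrix},\qquad
e_j^*e_l+e_l^*e_j=2\delta_{jl}I ;
$$
for $N=3$ the $e_j$ are the Pauli matrices. Equation \eqref{eq:NLD} is known as the \emph{generalized Soler model}. It is a Lorentz invariant description of an extended fermion, bound by its own interaction \cite{FLR,So}. The function $f$ is phenomenological, so one would like an existence theory that does not depend on its particular shape. We refer to \cite{ELS,BC} for the background.

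For a constant unit vector $\chi$ and $r=|x|$, the ansatz
\begin{equation}\label{eq:ansatz}
\psi(t,x)=e^{-i\omega t}\begin{pmatrix}v(r)\chi\\[2pt] iu(r)\,\frac{e\cdot x}{r}\,\chi\end{pmatrix}
\end{equation}
gives $\bar\psi\psi=v^2-u^2$ and reduces \eqref{eq:NLD} to
\begin{equation}\label{eq:ODE}
\left\{\begin{aligned}
&v'=\big(f(v^2-u^2)-m-\omega\big)u,\\
&u'+\frac{N-1}{r}u=\big(f(v^2-u^2)-m+\omega\big)v .
\end{aligned}\right.
\end{equation}
By a \emph{bound state} we mean a nonzero solution $(v,u)\in C^1([0,\infty),\R^2)$ of \eqref{eq:ODE} which has $u(0)=0$ and tends to zero at infinity. Its \emph{nodes} are the zeros of $v^2-u^2$. Throughout the paper $0<\omega<m$.

\medskip

The first existence theorem, for $N=3$, is due to Cazenave and V\'azquez \cite{CV}. They found a positive solution when $f$ is of class $C^1$, increasing and unbounded on $[0,\infty)$. Merle \cite{Me} extended this result to a larger class of nonlinearities. Infinitely many solutions have been obtained, again for $N=3$ and $f\in C^1$ with $f(0)=0$, in two situations (see \cite[Section 1]{ELS}).
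\begin{itemize}
\item Balabane, Cazenave, Douady and Merle \cite{BCDM} found solutions with any number of zeros. They assume that $f$ is increasing on $(0,\infty)$, that $f(\sigma)>m+\omega$ for large $\sigma$, that $f'>0$ at the point where $f=m-\omega$, and that $f\leq0$ on $(-\infty,0]$.
\item Esteban and S\'er\'e \cite{ES} found infinitely many solutions by a minimax method. They assume that $F\geq0$ on $\R$, that $F$ is positive somewhere on $(0,\infty)$, and that the Ambrosetti--Rabinowitz condition $\sigma f(\sigma)\geq\vartheta F(\sigma)$ holds with some $\vartheta>1$.
\end{itemize}
Singular nonlinearities are treated in \cite{BCV,LT}, and frequencies close to $m$ by perturbation methods in \cite{Ou,BC}. More recently, a new variational construction for pure powers has been given in \cite{GV}, and the problem on tori has been studied in \cite{JWZ} under subcritical growth and Ambrosetti--Rabinowitz conditions.

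Much less is needed for the scalar field equation $-\Delta w=g(w)$. Berestycki and Lions \cite{BL1,BL2} (see \cite{BGK} for $N=2$) obtained a positive solution and infinitely many radial ones for an odd continuous $g$. Besides conditions at zero and at infinity, they require only that the primitive of $g$ be positive at one point. The same one-point condition determines the frequencies of Coleman's Q-balls \cite{Co}. Its counterpart for \eqref{eq:NLD} is the last of the following assumptions:
\begin{itemize}
\item[(F1)] $f\in C(\R,\R)$;
\item[(F2)] $f(0)=0$;
\item[(F3)] there exists $\zeta>0$ such that $F(\zeta)>(m-\omega)\zeta$.
\end{itemize}
To our knowledge, it has remained open whether the Dirac equation admits a theory of this generality. We prove that it does, with no condition at infinity and no symmetry of $f$, and that the number of nodes can be prescribed.

\begin{Theorem}\label{T:main}
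Let $N\geq2$ and $0<\omega<m$, and assume \textnormal{(F1)--(F3)}. Then for every integer $k\geq0$ the system \eqref{eq:ODE} has a bound state $(v_k,u_k)$ with $v_k(0)>0$ and with exactly $2k$ nodes. The nodes are simple, and $v_k$, $u_k$ decay exponentially. If $f<m+\omega$ on $(-\infty,0)$, then $v_k$ has exactly $k$ zeros.
\end{Theorem}

Both the hypotheses of \cite{BCDM} and those of \cite{ES} listed above imply (F1)--(F3). Our second result shows that (F3) is sharp.

\begin{Theorem}\label{T:nec}
Let $N\geq2$ and $0<\omega<m$. Assume that \textnormal{(F1)} and \textnormal{(F2)} hold and that \textnormal{(F3)} fails, and set $f^*:=\sup_{[0,\infty)}f$.
\begin{itemize}
\item[(i)] If $f^*\leq m+\omega$, there is no bound state.
\item[(ii)] If $f^*<\infty$, the number of nodes of a bound state is bounded by a constant depending only on $N$, $\omega$ and $f^*$.
\end{itemize}
\end{Theorem}

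Condition (F3) can be written as
$$
\omega>\omega_*:=\inf_{\sigma>0}\Big(m-\frac{F(\sigma)}{\sigma}\Big),
$$
and $\omega_*=-\infty$ if $f(\sigma)\to+\infty$ as $\sigma\to+\infty$. The two theorems therefore give the following.

\begin{Corollary}
Assume \textnormal{(F1)} and \textnormal{(F2)}. Suppose that $f$ is bounded above on $[0,\infty)$ or tends to $+\infty$ at $+\infty$, as is the case for every polynomial. Then bound states of frequency $\omega\in(0,m)$ with $2k$ nodes exist for all $k\geq0$ if and only if $\omega>\omega_*$.
\end{Corollary}

\begin{Remark}
The following nonlinearities are not covered by the multiplicity results of \cite{BCDM,ES}.
\begin{itemize}
\item For the cubic--quintic model $f(\sigma)=\sigma-\kappa\sigma^2$, $\kappa>0$, we have $\omega_*=m-\frac{3}{16\kappa}$.
\item For the saturable model $f(\sigma)=\kappa\sigma/(1+|\sigma|)$, $0<\kappa\leq m$, we have $\omega_*=m-\kappa$, and there is no bound state at all when $0<\omega\leq\omega_*$.
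\item For $f(\sigma)=|\sigma|^p$, $p>0$, Theorem \ref{T:main} applies to every $\omega\in(0,m)$.
\end{itemize}
When $f^*>m+\omega$, we do not claim that (F3) is necessary for the existence of a single bound state.
\end{Remark}

As in \cite{JK,BCDM}, we find bound states by intersecting the curve of solutions which are regular at $r=0$ with the curve of solutions which decay at infinity. Under (F1)--(F3) alone this scheme meets three difficulties.

First, the usual energy of \eqref{eq:ODE} increases with $r$ wherever $f>m+\omega$. In the region $v^2>u^2$ we correct it by a term of order $1/r$ involving $\log\frac{v+u}{v-u}$. The derivative of the corrected energy does not contain $f$, and it has a sign beyond a radius which depends only on $N$ and $\omega$.

Second, we need decaying solutions which turn many times around the origin. Such a solution has small energy at large radii. The function $F(\sigma)-(m-\omega)\sigma$ may have infinitely many small critical values, and the solution may remain near any of the corresponding equilibria over a very long interval. We select a point which this function reaches steeply enough, and use a connectedness argument to find a solution which turns back exactly there. The estimates involve no derivative of $f$, so they survive approximation.

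Third, solutions of \eqref{eq:ODE} may blow up, and for small $r$ the density $v^2-u^2$ does not obey the maximum principle which justifies the truncation used in \cite{BL1}. We use a dichotomy. If $F(\sigma)-(m-\omega)\sigma$ is bounded below for $\sigma>0$, we have an a priori bound. If it is not, we prove a maximum principle at the points where it reaches a new minimum.

\smallskip

Section \ref{S:prelim} collects the basic identities and introduces the corrected energy. In Section \ref{S:asympt} we study the decaying solutions at large radii. Theorem \ref{T:main} is proved in Section \ref{S:exist}, and Theorem \ref{T:nec} in Section \ref{S:nec}.

\section{Preliminaries}\label{S:prelim}

In this section $f$ satisfies (F1) and (F2). We set
$$
d:=N-1,\qquad r_0:=\frac{d}{2\omega},\qquad r_1:=\max\Big\{2r_0,\frac2\omega\Big\},\qquad \tau=\tau(r):=\frac{r_0}{r},
$$
$$
M(\sigma):=m-f(\sigma),\qquad V(\sigma):=F(\sigma)-(m-\omega)\sigma .
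$$
Thus $V'=\omega-M$, and (F3) says that $V(\zeta)>0$. For a solution $z=(v,u)$ we write
$$
s:=v^2-u^2,\qquad \rho:=v^2+u^2 ,
$$
and we abbreviate $M(s(r))$ to $M$. Then \eqref{eq:ODE} reads
\begin{equation}\label{eq:sys}
v'=-(\omega+M)u,\qquad u'=(\omega-M)v-2\omega\tau u ,
\end{equation}
and it gives
\begin{align}
s'&=-4\omega u(v-\tau u),\label{eq:s}\\
\rho'&=-4Muv-4\omega\tau u^2,\label{eq:rho}\\
(r^duv)'&=r^d\big((\omega-M)v^2-(\omega+M)u^2\big).\label{eq:uv}
\end{align}
By \eqref{eq:rho} and Gronwall's lemma, a nonzero solution never vanishes. This includes the point $r=0$, because $\rho'\leq2|M|\rho$. All solutions considered below are nonzero. We may therefore write $z=\sqrt\rho\,(\cos\varphi,\sin\varphi)$ with $\varphi$ continuous. Then $s=\rho\cos2\varphi$ and
\begin{equation}\label{eq:phi}
\varphi'=\omega-M\cos2\varphi-\omega\tau\sin2\varphi .
\end{equation}

The radius $r_0$ separates two regimes. For $N=3$, observations of this kind go back to \cite{CV,BCDM}.

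\begin{Lemma}\label{L:basic}
\begin{itemize}
\item[(i)] If $r>r_0$ and $s(r)=0$, then $\varphi'(r)>0$. Hence the zeros of $s$ in $(r_0,\infty)$ are simple, and in this interval $\varphi$ crosses each level in $\frac\pi4+\frac\pi2\Z$ at most once, and upwards.
\item[(ii)] The function $e^{2\omega r}s(r)$ is nondecreasing on $(0,r_0]$. In particular, if $u(0)=0$, then
$$
0<s(r)\leq e^{d}s(r_0)\quad\text{for }0\leq r\leq r_0 .
$$
\end{itemize}
\end{Lemma}

\begin{proof}
Part (i) follows from \eqref{eq:phi}, since $\tau<1$. Part (ii) follows from \eqref{eq:s}, which can be written as $s'+2\omega s=2\omega(v-u)^2+4\omega(\tau-1)u^2$.
\end{proof}

Where $s>0$ we define the hyperbolic angle $\theta$ by $u/v=\tanh(\theta/2)$, so that
$$
\rho=s\cosh\theta,\qquad 2uv=s\sinh\theta .
$$
We set
$$
K(r,\theta):=\omega\big(\cosh\theta-1-\tau(\sinh\theta-\theta)\big),
$$
and we define the \emph{corrected energy} by
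\begin{equation}\label{eq:E}
E(r):=V(s)+sK(r,\theta).
\end{equation}
The partial derivatives of $K$ are
\begin{equation}\label{eq:Kder}
K_\theta=\omega\sinh\theta\,\Big(1-\tau\tanh\frac\theta2\Big),\qquad K_r=\frac{\omega\tau}{r}(\sinh\theta-\theta).
\end{equation}

\begin{Proposition}\label{P:energy}
On every interval where $s>0$ the following hold.
\begin{itemize}
\item[(i)] We have $s'=-2sK_\theta$, $\ \theta'=2\big(K+V'(s)-\omega\tau\theta\big)$ and
\begin{equation}\label{eq:Eder}
E'=\omega\tau\theta s'+sK_r .
\end{equation}
At a positive endpoint where $s$ vanishes, $E$ tends to $\omega\rho\,(1-\tau\sin2\varphi)$.
\item[(ii)] For $r\geq r_0$ we have $K\geq0$, and $s'$ has the sign of $-\theta$.
\item[(iii)] For $r\geq r_1$ we have
\begin{gather}
\frac\omega2(\cosh\theta-1)\leq K\leq\frac{3\omega}2(\cosh\theta-1),\label{eq:K}\\
|s'|\geq\sqrt{\omega s\,(E-V(s))},\label{eq:speed}\\
\frac{d}{4r}\,|\theta|\,|s'|\leq-E'\leq\frac dr\,|\theta|\,|s'| .\label{eq:diss}
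\end{gather}
\end{itemize}
\end{Proposition}

\begin{proof}
The formula for $s'$ is \eqref{eq:s}. Moreover
$$
\theta'=\frac{2(vu'-uv')}{s}=2\omega(\cosh\theta-\tau\sinh\theta)-2M,
$$
which is the stated formula. Therefore $E'=(V'+K-\theta'/2)s'+sK_r$, and this is \eqref{eq:Eder}. For the limit at an endpoint, note that $sK=\omega(\rho-s-2\tau uv+\tau s\theta)$ and $|s\theta|\leq s\log(2\rho/s)$.

For the other claims we use the elementary inequalities
$$
|\sinh\theta-\theta|\leq\cosh\theta-1\leq\theta\sinh\theta .
$$
The first one and \eqref{eq:Kder} give (ii). For $r\geq r_1$ we have $\tau\leq\frac12$, which gives \eqref{eq:K} and $|s'|\geq\omega s|\sinh\theta|$. Hence $(s')^2\geq2\omega^2s^2(\cosh\theta-1)\geq\omega s^2K$, which is \eqref{eq:speed}. Finally
$$
|sK_r|\leq\frac{\omega\tau}{r}\,s\,\theta\sinh\theta\leq\frac{1}{\omega r}\,\omega\tau|\theta s'|\leq\frac12\,\omega\tau|\theta s'| .
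$$
Since $\theta s'\leq0$ and $\omega\tau=d/(2r)$, \eqref{eq:diss} follows from \eqref{eq:Eder}.
\end{proof}

\section{Asymptotic analysis of decaying solutions}\label{S:asympt}

We first work with regular nonlinearities, keeping track of the constants. Set $\mu:=(m-\omega)/2$ and fix positive numbers $\delta,\zeta,\eta,B$. Let $\cF$ be the class of bounded Lipschitz functions $f$ which vanish in some neighbourhood of $0$ and satisfy
\begin{equation}\label{eq:class}
|f|\leq\mu\ \text{ on }[-\delta,\delta],\qquad |V'|\leq B\ \text{ on }[0,\zeta],\qquad V(\zeta)\geq\eta .
\end{equation}
For such $f$ we have
\begin{equation}\label{eq:small}
\omega+\mu\leq M\leq2m\ \text{ on }[-\delta,\delta],\qquad V(\sigma)\leq-\mu\sigma\ \text{ on }[0,\delta].
\end{equation}
We call a constant \emph{uniform} if it depends only on $N,m,\omega,\delta,\zeta,\eta,B$ and on the indices $j,k$ appearing below. In this section $f\in\cF$, and $C$ denotes uniform constants.

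When $f\equiv0$, the system \eqref{eq:sys} has the exponentially decaying solution
$$
Y:=\Big(w,-\frac{w'}{m+\omega}\Big),\qquad w(r):=r^{1-N/2}\,\mathsf K_{N/2-1}\big(\sqrt{m^2-\omega^2}\,r\big),
$$
where $\mathsf K_\nu$ is the modified Bessel function. Both components of $Y$ are positive, and the ratio of the second to the first tends to $\sqrt{(m-\omega)/(m+\omega)}$ at infinity.

For $c>0$, let $y_c$ be the solution of \eqref{eq:sys} which equals $cY$ for large $r$. It is defined on $(0,\infty)$ because $f$ is bounded. We normalize its angle by $0<\varphi<\pi/4$ for large $r$. For $c$ in a bounded set, $y_c=cY$ beyond a common radius. Hence $y_c$ and its angle depend continuously on $(r,c)$. For small $c$ we have $y_c=cY$ and $\rho<\delta/2$ on $[r_0,\infty)$. In the rest of this section, $s,\rho,\varphi,\theta,E$ refer to $y_c$.

\subsection{The energy along the excursions}

Let $T_0(c)$ be the largest $r>r_1$ such that $s(r)=\delta/2$, and let $T_0(c):=r_1$ if there is none.

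\begin{Lemma}\label{L:tail}
On $(T_0,\infty)$ we have $0<\varphi<\pi/4$ and $0<s<\delta/2$. There is a uniform $\lambda>0$ such that
$$
\rho(r)\leq Ce^{-\lambda(r-T_0)}\quad\text{for }r\geq T_0+1 .
$$
Moreover $T_0(c)\to\infty$ as $c\to\infty$.
\end{Lemma}

\begin{proof}
Let $q:=\sqrt{\mu/(2\omega+\mu)}$ and $\lambda:=2\omega q$. Since $q^2<(m-\omega)/(m+\omega)$, we have $0<qv<u<v$ for large $r$. Suppose that this fails somewhere in $(T_0,\infty)$, and consider the largest such point. There $u=v$ is impossible by Lemma \ref{L:basic}(i). So is $u=qv$, because \eqref{eq:small} would give
$$
(u/v)'=\omega-M+(\omega+M)q^2-2\omega\tau q<0 .
$$
Thus $0<qv<u<v$ on $(T_0,\infty)$. Using \eqref{eq:s}, \eqref{eq:rho} and $\tau\leq\frac12$, we get on this interval
$$
-\rho'\geq4\omega uv\geq\lambda\rho,\qquad -s'\geq2\omega uv\geq\frac\lambda2\,\rho .
$$
Integrating the second inequality over $[T_0,T_0+1]$ gives $\rho(T_0+1)\leq\delta/\lambda$, and the decay estimate follows from the first.

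Suppose that $T_0$ stays bounded along a sequence $c\to\infty$. Since $f$ vanishes near $0$, the decay estimate then shows that $y_c=cY$ on a half-line independent of $c$, and that $y_c$ is bounded there independently of $c$. This is absurd.
\end{proof}

For $j\geq0$ we set
$$
J_j=J_j(c):=\big\{r>r_1:\ |\varphi(r)+j\pi|<\pi/4\big\}.
$$
By Lemma \ref{L:basic}(i) this set is empty or an interval $(\ell_j,\ell_j')$, and $J_{j+1}$ lies to the left of $J_j$. We have $s>0$ in $J_j$ and $s\to0$ at $\ell_j'$, where $\ell_0'=\infty$. If $\ell_j>r_1$, then also $s(\ell_j)=0$. We write $E(\ell_j)$ and $E(\ell_j')$ for the limits of $E$ from inside $J_j$. In particular $E(\ell_0')=0$, by \eqref{eq:K}.

\begin{Lemma}\label{L:shape}
Suppose that $J_j\neq\emptyset$.
\begin{itemize}
\item[(i)] $E$ is positive and nonincreasing in $J_j$.
\item[(ii)] Either $\theta>0$ in $J_j$, or $\theta$ has exactly one zero in $J_j$, and is negative to its left and positive to its right.
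\item[(iii)] There is a uniform $\theta_0>0$ such that $|\theta|\geq\theta_0$ at all points of $J_j$ where $s\leq\delta$.
\end{itemize}
\end{Lemma}

\begin{proof}
Near $\ell_j'$ we have $\theta>0$. By \eqref{eq:diss}, $E$ is nonincreasing, and it is strictly decreasing where $\theta\neq0$. Since $E(\ell_j')\geq0$ by Proposition \ref{P:energy}(i), we obtain (i).

Suppose that $\theta$ vanishes in $J_j$. Let $r^*$ be its largest zero and $s^*:=s(r^*)$. On $(r^*,\ell_j')$ the function $s$ takes every value in $(0,s^*)$, and $V(s)\leq E<E(r^*)=V(s^*)$. Hence
\begin{equation}\label{eq:record}
V(\sigma)<V(s^*)\quad\text{for }0<\sigma<s^* ,
\end{equation}
and so $V'(s^*)\geq0$. If $V'(s^*)=0$, then $(v(r^*),0)$ is a constant solution of \eqref{eq:sys}, contrary to uniqueness. Thus $\theta'(r^*)=2V'(s^*)>0$, and $\theta<0$ just to the left of $r^*$. At the next zero of $\theta$ to the left we would have $s<s^*$ and $V(s)=E\geq V(s^*)$, contrary to \eqref{eq:record}. This proves (ii).

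Where $s\leq\delta$ we have $sK=E-V(s)\geq\mu s$, so (iii) follows from \eqref{eq:K}.
\end{proof}

A small solution crosses the region $s<0$ quickly.

\begin{Lemma}\label{L:cross}
There is a uniform $C_*\geq1$ with the following property. If $J_j\neq\emptyset$, $\ell_j>r_1+\pi/\omega$ and $E(\ell_j)\leq1/C_*$, then $J_{j+1}\neq\emptyset$ and
$$
\ell_{j+1}'\geq\ell_j-\frac\pi\omega,\qquad \frac{1}{C_*}E(\ell_j)\leq E(\ell_{j+1}')\leq C_*E(\ell_j).
$$
\end{Lemma}

\begin{proof}
At a zero of $s$ in $(r_1,\infty)$ the limit of $E$ lies between $\omega\rho/2$ and $3\omega\rho/2$. As long as $\rho\leq\delta$ and $r\geq r_1$, \eqref{eq:rho} and \eqref{eq:small} give $|\rho'|\leq6m\rho$. Hence, if $C_*$ is large, on $[\ell_j-\pi/\omega,\ell_j]$ we have $\rho\leq\delta$, and $\rho$ changes by a factor at most $e^{6m\pi/\omega}$. On this interval $\varphi'\geq\omega/2$ wherever $s\leq0$, by \eqref{eq:phi}. So $\varphi$ takes the value $\varphi(\ell_j)-\pi/2$ in this interval, and the claims follow.
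\end{proof}

\begin{Lemma}\label{L:upper}
For every $j\geq0$ there are uniform constants $A_j$ and $R_j$ such that
$$
E(r)\leq\frac{A_j}{r},\qquad |\theta(r)|\leq\frac{C}{\sqrt{s(r)}}\qquad\text{for all }r\in J_j\text{ with }r\geq R_j .
$$
\end{Lemma}

\begin{proof}
Let $r\in J_j$ and suppose first that $E\leq\eta/2$ on $[r,\ell_j')$. On this interval $V(s)\leq E<V(\zeta)$, hence $s<\zeta$. By \eqref{eq:K},
$$
\frac\omega4\,s\theta^2\leq E-V(s)\leq\eta+B\zeta ,
$$
so $|\theta|\leq C/\sqrt s$. By Lemma \ref{L:shape}(ii), $s$ has at most two intervals of monotonicity in $J_j$. Since $\sigma^{-1/2}$ is integrable on $(0,\zeta)$, integrating \eqref{eq:diss} gives
\begin{equation}\label{eq:gain}
E(r)\leq E(\ell_j')+\frac{C_1}{r}
\end{equation}
with $C_1$ uniform. If $E(\ell_j')+C_1/r<\eta/2$, the supposition holds automatically, as one sees by applying \eqref{eq:gain} at the largest point of $[r,\ell'_j)$ where $E=\eta/2$, should there be one.

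It is therefore enough to show that $E(\ell_j')\leq C/\ell_j'$ whenever $\ell_j'$ exceeds a uniform constant. For $j=0$ we have $E(\ell_0')=0$. Suppose that the lemma holds for $j$ and that $\ell_{j+1}'$ is large. Then $\ell_j>\ell_{j+1}'$ and $E(\ell_j)\leq A_j/\ell_j$, so Lemma \ref{L:cross} gives $E(\ell_{j+1}')\leq C_*A_j/\ell_{j+1}'$. This completes the induction.
\end{proof}

\subsection{Solutions with many turns}

Let $T_j(c)$ be the largest $r\in J_j(c)$ such that $s(r)=\delta/2$, and let $T_j(c):=r_1$ if there is none. For $j=0$ this agrees with the previous definition, by Lemma \ref{L:tail}. For small $c$ we have $T_j(c)=r_1$.

\begin{Lemma}\label{L:cont}
$T_j$ is continuous on $(0,\infty)$.
\end{Lemma}

\begin{proof}
Let $c_n\to c$. The sequence $T_j(c_n)$ is bounded. If $r>r_1$ is one of its limit points, then $y_c$ satisfies $s(r)=\delta/2$ and $|\varphi(r)+j\pi|\leq\pi/4$. The last inequality is strict because $s(r)>0$, so $r\leq T_j(c)$. Conversely, if $T_j(c)>r_1$, then $s'\neq0$ at $T_j(c)$ by Lemma \ref{L:shape}(iii). This root of $s=\delta/2$ thus persists, and $\liminf T_j(c_n)\geq T_j(c)$.
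\end{proof}

The next result is the core of the existence proof.

\begin{Proposition}\label{P:turns}
For every $j\geq0$ and $R>r_1$ there is a number $R^*$, depending only on $R$ and on uniform constants, with the following property. For every $f\in\cF$ there is $c^*>0$ such that
$$
T_j(c^*)\geq R,\qquad T_0(c)\leq R^*\quad\text{for all }c\in(0,c^*].
$$
\end{Proposition}

\begin{proof}
For $j=0$ we take $R^*=R$, and for $c^*$ the smallest $c$ with $T_0(c)=R$. We now assume the statement for $j$ and all $R$, and prove it for $j+1$.

By Lemma \ref{L:upper} there is a uniform $\Theta$ such that $|\theta|\leq\Theta$ at all points of $J_j$ where $r\geq R_j$ and $s\geq\delta$. We define the uniform constants
$$
a:=\frac{d\,\theta_0\delta}{8},\qquad \Lambda:=16\max\Big\{1,\frac{A_j}{a}\Big\},\qquad \eps:=\frac{a}{32\,d\,\Theta},\qquad n:=\Big\lceil\frac\zeta\eps\Big\rceil .
$$
Let $\bar T\geq2\max\{R,R_j\}$ be large, depending only on $R$ and on uniform constants. The constants $C$ below do not depend on $\bar T$.

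\step{1}{Choice of the turning point.}
For $0<h\leq\eta$ let $\xi(h)$ be the smallest positive solution of $V=h$. The function $\xi$ is increasing, with values in $(\delta,\zeta]$. Consider the levels $h_i:=a/(2\Lambda^i\bar T)$ for $0\leq i\leq n$. The $n$ differences $\xi(h_i)-\xi(h_{i+1})$ add up to at most $\zeta$, so one of them is at most $\eps$. For this index $i$ we set
$$
T:=\Lambda^i\bar T,\qquad h:=\frac{a}{2T},\qquad h':=\frac h\Lambda,\qquad p:=\frac{h}{4\eps}=\frac{4d\,\Theta}{T}.
$$
As in the rising sun lemma, let $b$ be a maximum point of $V(\sigma)-p\sigma$ on $[\xi(h'),\xi(h)]$. Then $V(b)\geq h-p\eps$, and so
\begin{equation}\label{eq:b1}
V(b)\geq\tfrac34h,\qquad V\leq h\ \text{ on }[0,b],\qquad V\leq h'\ \text{ on }[0,\xi(h')],
\end{equation}
\begin{equation}\label{eq:b2}
V(b)-V(\sigma)\geq p(b-\sigma)\quad\text{for }\sigma\in[\xi(h'),b].
\end{equation}
Set $g(\sigma):=\min\{h',\,p(b-\sigma)/2\}$. Both $h'$ and $p$ are uniform multiples of $1/T$. Hence \eqref{eq:speed} gives the following estimate. If $0<s<b$ and $E-V(s)\geq g(s)$ on an interval $I\subset J_j$, then $s$ is monotone on $I$ and
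\begin{equation}\label{eq:length}
|I|\leq\int_0^b\frac{d\sigma}{\sqrt{\omega\sigma g(\sigma)}}\leq C\sqrt T .
\end{equation}

\step{2}{A solution which reaches $b$ does so quickly.}
By the induction hypothesis there is $\hat c$ with $T_j(\hat c)\geq\Lambda^n\bar T\geq\Lambda T$, and with $T_0\leq R^*$ on $(0,\hat c]$ for some $R^*$ independent of $f$. By Lemma \ref{L:cont} there are $0<c_1<c_2\leq\hat c$ such that
$$
T_j(c_1)=T,\qquad T_j(c_2)=\Lambda T,\qquad T\leq T_j\leq\Lambda T\ \text{ on }[c_1,c_2].
$$
Let $c\in[c_1,c_2]$. If $r\in J_j$ and $s(r)\geq\delta$, then $r<T_j$, and $s$ crosses $[\delta/2,\delta]$ between $r$ and $T_j$. By \eqref{eq:diss} and Lemma \ref{L:shape},
\begin{equation}\label{eq:lower}
E(r)\geq\frac{d}{4T_j}\,\theta_0\,\frac\delta2=\frac{a}{T_j}\geq2h'\qquad\text{if }r\in J_j,\ s(r)\geq\delta .
\end{equation}
Moreover, by \eqref{eq:small} and since $\bar T$ is large,
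\begin{equation}\label{eq:lower2}
E-V(s)\geq\mu\delta/2\geq h'\qquad\text{if }r\in J_j,\ \delta/2\leq s(r)\leq\delta .
\end{equation}
Define
$$
\cA:=\big\{c\in[c_1,c_2]:\ s(r)=b\ \text{ for some }r\in J_j(c)\text{ with }r\geq T_j(c)/2\big\}.
$$
This set is closed, because $T_j$ is continuous and $T_j/2>r_1$. For $c\in\cA$ let $r_b$ be the largest such $r$. By Lemma \ref{L:shape}(ii), $s$ decreases from $b$ to $\delta/2$ on $[r_b,T_j]$. At the points of this interval where $s\geq\xi(h')$, \eqref{eq:diss} and \eqref{eq:b2} give
$$
E\geq E(r_b)-\frac{2d\,\Theta}{T}(b-s)\geq V(b)-\frac p2(b-s)\geq V(s)+\frac p2(b-s).
$$
At the other points $E-V(s)\geq h'$, by \eqref{eq:b1}, \eqref{eq:lower} and \eqref{eq:lower2}. Thus \eqref{eq:length} applies, and
\begin{equation}\label{eq:rb}
r_b\geq T_j-C\sqrt T>T_j/2\qquad\text{for every }c\in\cA .
\end{equation}

\step{3}{Some solution turns exactly at $b$.}
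We claim that $c_1\in\cA$. Suppose not, and follow $y_{c_1}$ backwards from $r=T$. As long as $r\geq T/2$ and $\theta>0$, we have $\delta/2\leq s<b$, so we remain in $J_j$. Where $s\geq\delta$, \eqref{eq:lower} gives $E\geq a/T=2h\geq V(s)+h$. Together with \eqref{eq:lower2}, this shows that $E-V(s)\geq h'$, which prevents $\theta$ from vanishing. Hence these inequalities hold on all of $[T/2,T]$, contrary to \eqref{eq:length}.

On the other hand $c_2\notin\cA$. Indeed, for $c=c_2$ and $r\in J_j$ with $r\geq\Lambda T/2$, Lemma \ref{L:upper} gives
$$
V(s)\leq E\leq\frac{2A_j}{\Lambda T}\leq\frac h4<V(b).
$$

Let $c^*:=\max\cA<c_2$, and consider $y_{c^*}$ from now on. If $s'(r_b)\neq0$, the root $r_b$ persists for $c$ near $c^*$. By the strict inequality in \eqref{eq:rb}, $\cA$ then contains a right neighbourhood of $c^*$, which is absurd. Therefore $\theta(r_b)=0$ and $E(r_b)=V(b)$.

\step{4}{The next excursion.}
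By Lemma \ref{L:shape}, on $(\ell_j,r_b)$ we have $s<b$ and $E\geq V(b)$. By \eqref{eq:b1} and \eqref{eq:b2} this gives $E-V(s)\geq g(s)$ there. From \eqref{eq:length}, \eqref{eq:rb} and Lemma \ref{L:upper} we obtain
$$
\ell_j\geq T-C\sqrt T,\qquad \tfrac34h\leq E(\ell_j)\leq\frac{A_j}{\ell_j}.
$$
Lemma \ref{L:cross} now gives $\ell_{j+1}'\geq T-C\sqrt T$ and $E\geq1/(CT)$ in $J_{j+1}$. Follow the solution backwards from $\ell_{j+1}'$. As long as $s\leq\delta/2$ and $r>r_1$, we have $\theta>0$ and $V(s)\leq0$, so $-s'\geq\sqrt{s/(CT)}$ by \eqref{eq:speed}. Thus $s$ reaches $\delta/2$ within a distance $C\sqrt T$, and
$$
T_{j+1}(c^*)\geq T-C\sqrt T\geq T/2\geq R .
$$
Since $c^*\leq\hat c$, we also have $T_0\leq R^*$ on $(0,c^*]$.
\end{proof}

\section{Existence of multiple solutions}\label{S:exist}

From now on, the angle of a solution with $u(0)=0$ and $v(0)>0$ is normalized by $\varphi(0)=0$. Such solutions are the continuous solutions of
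\begin{equation}\label{eq:int}
v(r)=v(0)-\int_0^r(\omega+M)u\,dt,\qquad u(r)=r^{-d}\int_0^r t^{d}(\omega-M)v\,dt .
\end{equation}

\subsection{The matching argument}

\begin{Proposition}\label{P:match}
For every $k\geq0$ there are uniform constants $\bar R>r_1$ and $C$ with the following property. For every $f\in\cF$ there is a bound state with $v(0)>0$ such that
\begin{equation}\label{eq:tail}
0<\varphi(r)-k\pi<\frac\pi4,\qquad 0<s(r)<\frac\delta2,\qquad \rho(r)\leq Ce^{-\lambda r}\qquad\text{for }r\geq\bar R .
\end{equation}
This bound state has exactly $2k$ nodes.
\end{Proposition}

\begin{proof}
For $\gamma\geq0$ let $z_\gamma$ be the solution of \eqref{eq:int} with $v(0)=\gamma$. Since $f$ is bounded and Lipschitz, $z_\gamma$ is unique, global and continuous in $\gamma$. For $\gamma>0$ let $\varphi^{\rm in}(\gamma)$ be its angle at $r_0$. By Lemma \ref{L:basic}(ii),
\begin{equation}\label{eq:inner}
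|\varphi^{\rm in}(\gamma)|<\frac\pi4,\qquad |z_\gamma(r_0)|^2\geq e^{-d}\gamma^2 .
\end{equation}
For small $\gamma$ we have $M=m$ on $[0,r_0]$, so $\varphi^{\rm in}(\gamma)<0$ by \eqref{eq:uv}.

Let $\varphi^{\rm out}(c)$ be the angle of $y_c$ at $r_0$. Take $c^*$ and $R^*$ from Proposition \ref{P:turns} with $j=k+1$ and $R=2r_1$. Then $J_{k+1}(c^*)\neq\emptyset$, so Lemma \ref{L:basic}(i) gives
\begin{equation}\label{eq:outer}
\varphi^{\rm out}(c^*)\leq\frac\pi4-(k+1)\pi .
\end{equation}
By \eqref{eq:inner} we can choose $c_0\in(0,c^*/2)$ so small that, for $c\leq2c_0$,
\begin{equation}\label{eq:c0}
\varphi^{\rm out}(c)>0,\qquad\text{and}\qquad |z_\gamma(r_0)|=|y_c(r_0)|\ \Longrightarrow\ \varphi^{\rm in}(\gamma)<0 .
\end{equation}
Next we choose $0<\gamma_0<\gamma_1$ such that $|z_{\gamma_0}(r_0)|<|y_c(r_0)|<|z_{\gamma_1}(r_0)|$ for all $c\in[c_0,c^*]$. On $[\gamma_0,\gamma_1]\times[c_0,c^*]$ consider
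$$
\Phi_1:=|z_\gamma(r_0)|-|y_c(r_0)|,\qquad
\Phi_2:=\varphi^{\rm out}(c)-\varphi^{\rm in}(\gamma)+k\pi+\pi\Big(2-\frac{c}{c_0}\Big)^+ .
$$
The function $\Phi_1$ is negative for $\gamma=\gamma_0$ and positive for $\gamma=\gamma_1$. By \eqref{eq:inner}--\eqref{eq:c0}, $\Phi_2$ is positive for $c=c_0$ and negative for $c=c^*$. The Poincar\'e--Miranda theorem \cite{Mi} states that two continuous functions on a rectangle with these sign properties have a common zero $(\gamma,c)$. By \eqref{eq:c0} we must have $c>2c_0$. Hence $\varphi^{\rm in}(\gamma)=\varphi^{\rm out}(c)+k\pi$ and $z_\gamma(r_0)=(-1)^ky_c(r_0)$.

The system is odd in $(v,u)$, so $z_\gamma=(-1)^ky_c$ everywhere. Since $T_0(c)\leq R^*$, Lemma \ref{L:tail} gives \eqref{eq:tail} with $\bar R:=R^*+1$. By Lemma \ref{L:basic}, the nodes correspond one to one to the $2k$ levels $\frac\pi4,\frac{3\pi}4,\dots,k\pi-\frac\pi4$ of $\varphi$.
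\end{proof}

\subsection{An a priori bound}

To pass to the limit in the nonlinearity we use two one-sided conditions, which will be removed afterwards:
\begin{equation}\label{eq:onesided}
V(\sigma)\geq-C_0\sigma\ \text{ for }\sigma\geq0,\qquad f(\sigma)\leq m+\omega\ \text{ for }\sigma\leq0 .
\end{equation}

\begin{Proposition}\label{P:bound}
Let $f$ be locally Lipschitz and satisfy \eqref{eq:onesided} with some $C_0>0$. Let $z$ be a bound state with $2k$ nodes, and suppose that $\rho(R)\leq D$ for some $R>r_0$. Then $\rho\leq C$ on $[0,R]$, where $C$ depends only on $N,m,\omega,k,R,D,C_0$ and on a locally bounded majorant of $|f|$.
\end{Proposition}

\begin{proof}
In this proof $C$ denotes constants of the stated kind. The nodes divide $[r_0,R]$ into at most $2k+1$ intervals. Let $[\ell,\ell']$ be one of them, and suppose that $\rho(\ell')\leq C$. We show in Steps 1 and 2 that $|s|\leq C$ on $[\ell,\ell']$. Then $M$ is bounded there, and \eqref{eq:rho} gives $\rho\leq C$ on $[\ell,\ell']$. Going from right to left, we obtain $\rho\leq C$ on $[r_0,R]$. By Lemma \ref{L:basic}(ii), $s$ is then bounded on $[0,r_0]$. So is $\rho$, because $\rho(0)=s(0)$ and $\rho'\leq2|M|\rho$.

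\step{1}{The case $s<0$ on $(\ell,\ell')$.}
Up to a change of sign, $u>0$ on $[\ell,\ell']$. By \eqref{eq:onesided} we have $v'=-(\omega+M)u\leq0$, so $v\geq v(\ell')$. By \eqref{eq:s}, $-|s|'\leq4\omega u(u-v)$. If $v\geq0$, then $u(u-v)\leq|s|$. If $v<0$, then $u(u-v)\leq2u^2=2|s|+2v^2\leq2|s|+2\rho(\ell')$. In both cases
$$
-|s|'\leq8\omega\big(|s|+\rho(\ell')\big),
$$
and Gronwall's lemma gives the bound.

\step{2}{The case $s>0$ on $(\ell,\ell')$.}
For $\theta\geq0$ and $\tau\leq1$ we have
\begin{equation}\label{eq:Kineq}
K\geq\omega(\theta-1),\qquad K_\theta-K=\omega\big(1-e^{-\theta}+\tau(1-e^{-\theta}-\theta)\big)\leq\omega .
\end{equation}
Set
$$
G:=\frac Es-(C_0+\omega)\log s .
$$
Where $\theta\geq0$ we have $s'\leq0$, and $E'\geq\omega\theta s'$ by \eqref{eq:Eder}. Hence, by \eqref{eq:onesided} and \eqref{eq:Kineq},
\begin{equation}\label{eq:G}
G'\geq\frac{|s'|}{s}\Big(\frac{V(s)}{s}+K+C_0+\omega-\omega\theta\Big)\geq0\qquad\text{where }\theta\geq0 .
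\end{equation}

Let $S:=1+\rho(\ell')$ and $Z:=\{r\in[\ell,\ell']:\ s\geq S,\ \theta\geq0\}$. This set is compact and does not contain $\ell'$. If $s$ reaches the value $S$, the last point where it does so belongs to $Z$. We may therefore assume that $Z\neq\emptyset$. Let $r^*$ be the largest maximum point of $G$ on $Z$.

We claim that $s(r^*)=S$. Suppose that $s(r^*)>S$. By \eqref{eq:G} and the choice of $r^*$, $\theta$ cannot be positive on a right neighbourhood of $r^*$. So $\theta(r^*)=0$. As $z$ is not constant, uniqueness gives $\theta'(r^*)=2V'(s(r^*))\neq0$. Hence $\theta<0$ and $s'>0$ just to the right of $r^*$. Let $r^{**}>r^*$ be the last point of $[\ell,\ell']$ where $s=s(r^*)$. Then $r^{**}\in Z$ and $E(r^{**})\geq V(s(r^*))=E(r^*)$, so $G(r^{**})\geq G(r^*)$. This contradicts the choice of $r^*$ and proves the claim.

Let $\hat r$ be the first zero of $u$ in $[r^*,\ell']$, or $\hat r:=\ell'$ if there is none. Then $0\leq s\leq S$ on $[r^*,\hat r]$ and $\rho(\hat r)\leq S$. By \eqref{eq:rho} we get $\rho(r^*)\leq C$, and hence $G(r^*)\leq C$. Therefore on $Z$
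$$
K=G+(C_0+\omega)\log s-\frac{V(s)}{s}\leq C(1+\log s).
$$
Since $-(\log s)'=2K_\theta$, \eqref{eq:Kineq} gives $-(\log s)'\leq C(1+\log s)$ on $Z$. The same inequality is obvious where $s\geq S$ and $\theta<0$. It thus holds wherever $s\geq S$, and Gronwall's lemma bounds $\log s$.
\end{proof}

\subsection{Truncation and a maximum principle}

Let now $f$ satisfy (F1)--(F3). We define $L_-,L_+\in(0,\infty]$ as follows.
\begin{itemize}
\item If $f\leq m+\omega$ on $(-\infty,0]$, we set $L_-:=\infty$. Otherwise $-L_-$ is the largest negative solution of $f=m+\omega$.
\item If $V$ is bounded below on $[0,\infty)$, we set $L_+:=\infty$. Otherwise $L_+$ is the smallest positive solution of $V=\min_{[0,\zeta]}V-1$. In this case $L_+>\zeta$, $V>V(L_+)$ on $[0,L_+)$, and $V'(L_+)\leq0$.
\end{itemize}
Let $\tilde f$ be the continuous function which equals $f$ on $(-L_-,L_+)$ and is constant on each component of the complement. It satisfies (F1)--(F3) and \eqref{eq:onesided}.

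\begin{Proposition}\label{P:max}
Every bound state for $\tilde f$ satisfies $-L_-<s\leq L_+$, and is therefore a bound state for $f$.
\end{Proposition}

\begin{proof}
In this proof $M$, $V$ and $E$ refer to $\tilde f$.

\step{1}{The lower bound.}
Suppose that $s$ has a minimum $s(r^*)\leq-L_-$. Then $r^*>0$ and $u(r^*)\neq0$, so $v=\tau u$ at $r^*$ by \eqref{eq:s}. Since $M=-\omega$ at this point, \eqref{eq:sys} gives $v'(r^*)=u'(r^*)=0$. Differentiating \eqref{eq:s}, we get $s''(r^*)=4\omega\tau'u^2<0$, which is impossible at a minimum.

\step{2}{A maximum above $L_+$ lies in $(0,r_0)$.}
Suppose that $\max s>L_+$. Let $r^*$ be the largest maximum point, and let $I$ be the component of $\{r\geq0:s>L_+\}$ containing it. On $I$ we have $M\geq\omega$, so $r^duv$ is nonincreasing by \eqref{eq:uv}. If $uv\leq0$ at $r^*$, then $uv\leq0$ just to the right of $r^*$. By \eqref{eq:s} we would have $s'\geq0$ there, contrary to the choice of $r^*$.

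Hence $uv>0$ at $r^*$. In particular $r^*>0$, and $s'(r^*)=0$ gives $v=\tau u$. Since $|u|<|v|$, this means $r^*<r_0$. Moreover $r^duv$ is bounded below by a positive constant on $I\cap[0,r^*]$. So the left endpoint of $I$ is positive, and $s=L_+$ there. It follows that there is $r_2\in(0,r_0)$ with
$$
s(r_2)>L_+,\qquad \theta(r_2)>0,\qquad s'(r_2)>0 .
$$

\step{3}{A monotone quantity in $(0,r_0)$.}
Recall that $s>0$ on $[0,r_0]$. For $0<r<r_0$ define $\theta_*(r)>0$ by $\tanh(\theta_*/2)=r/r_0$. By \eqref{eq:Kder}, $K(r,\cdot)$ increases on $[0,\theta_*]$ and decreases on $[\theta_*,\infty)$. Since $s'=-2sK_\theta$, we have $\theta>\theta_*$ at $r_2$. Let $(r_3,r_2]$ be the largest interval of this form on which $\theta>\theta_*$, with $r_3\geq0$. On it $s'>0$.

From $\tau\sinh\theta_*=\cosh\theta_*+1$ and $\theta_*'=r^{-1}\sinh\theta_*$ we get
$$
K(r,\theta_*)=\omega\tau\theta_*-2\omega,\qquad (\omega\tau\theta_*)'=K_r(r,\theta_*).
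$$
Consider
$$
P:=\omega\tau\theta_*s-E=2\omega s-V(s)+s\big(K(r,\theta_*)-K(r,\theta)\big).
$$
By \eqref{eq:Eder}, and since $K_r$ is increasing in $\theta$, on $(r_3,r_2]$ we have
$$
P'=\omega\tau(\theta_*-\theta)s'+s\big(K_r(r,\theta_*)-K_r(r,\theta)\big)\leq0 .
$$
The difference $K(r,\theta_*)-K(r,\theta)$ is nonnegative at $r_2$ and tends to $0$ as $r\downarrow r_3$. This limit is clear if $r_3>0$. If $r_3=0$, it holds because $\theta$ and $\theta_*$ are $O(r)$, so that both terms are $O(r^2)$. We conclude that
$$
2\omega s(r_2)-V(s(r_2))\leq2\omega s(r_3)-V(s(r_3)).
$$
But $0<s(r_3)<s(r_2)$. Moreover $V(s(r_2))\leq V(s(r_3))$, since $s(r_2)>L_+$, $V>V(L_+)$ on $[0,L_+)$, and $V$ is nonincreasing on $[L_+,\infty)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Proposition \ref{P:max}, in proving existence we may replace $f$ by $\tilde f$ and assume \eqref{eq:onesided}. Choose $\delta>0$ such that $|f|\leq\mu/2$ on $[-\delta,\delta]$. With $\zeta$ as in (F3), set $\eta:=V(\zeta)/2$ and $B:=1+\max_{[0,\zeta]}|V'|$.

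By (F1) and (F2) there are compactly supported Lipschitz functions $f_n$, each vanishing near $0$, such that
$$
|f_n-f|\leq\frac1n\ \text{ on }[-n,n],\qquad \int_n^\infty|f_n|\leq1,\qquad f_n\leq m+\omega\ \text{ on }(-\infty,0].
$$
They are bounded on compact sets uniformly in $n$, and they satisfy \eqref{eq:onesided} with $C_0+m+2$ in place of $C_0$. For large $n$ they belong to $\cF$.

Fix $k\geq0$, and let $z_n=(v_n,u_n)$ be the bound state for $f_n$ given by Proposition \ref{P:match}. By \eqref{eq:tail} and Proposition \ref{P:bound} with $R=\bar R$, we have $|z_n(r)|^2\leq Ce^{-\lambda r}$ on $[0,\infty)$, with $C$ independent of $n$. By \eqref{eq:int} we have $|u_n(r)|\leq Cr$, so the derivatives $z_n'$ are uniformly bounded too. A subsequence thus converges uniformly to an exponentially decaying function $z=(v,u)$ which satisfies \eqref{eq:int} with the nonlinearity $f$. In particular $z\in C^1([0,\infty))$, $u(0)=0$, and $z$ solves \eqref{eq:ODE}.

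The limit is not zero. Indeed, if $|v_n^2-u_n^2|\leq\delta$ everywhere, then $r^du_nv_n$ would be strictly decreasing by \eqref{eq:uv} and \eqref{eq:small}, although it vanishes at $0$ and at infinity. Hence $\max|z_n|^2>\delta$. So $z$ is a bound state, it never vanishes, and $v(0)>0$.

The angles of $z_n$ converge locally uniformly to the angle $\varphi$ of $z$. By \eqref{eq:tail}, $0\leq\varphi-k\pi\leq\pi/4$ on $[\bar R,\infty)$, and the value $\pi/4$ is excluded by Lemma \ref{L:basic}(i). Lemma \ref{L:basic} then shows that $z$ has exactly $2k$ nodes and that they are simple.

Finally, suppose that $f<m+\omega$ on $(-\infty,0)$. At a zero of $v$ we have $s<0$, and $\varphi'=\omega+M>0$ by \eqref{eq:phi}. So $\varphi$ crosses each of the levels $\frac\pi2,\dots,k\pi-\frac\pi2$ exactly once and meets no other level in $\frac\pi2+\pi\Z$. Thus $v$ has exactly $k$ zeros.
\end{proof}

\section{The necessity of (F3)}\label{S:nec}

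In this section we assume (F1), (F2) and $V\leq0$ on $[0,\infty)$. The first part of Theorem \ref{T:nec} is the standard argument with the usual energy (compare \cite{CV,Me}). The second part needs the corrected one.

\begin{proof}[Proof of Theorem \ref{T:nec}]
Let $z$ be a bound state.

(i) The function $H:=V(s)+2\omega u^2$ satisfies
$$
H'=-4\omega\tau(\omega+M)u^2,\qquad H(0)=V(s(0))\leq0 .
$$
Since $f^*\leq m+\omega$, $H$ is nonincreasing as long as $s\geq0$. At a first node we would have $H=2\omega u^2>0$, so there is no node. Thus $H$ is nonincreasing on $[0,\infty)$. It tends to $0$ at infinity, hence $H\equiv0$. For large $r$ we have $M>\omega$, so $H'=0$ forces $u=0$, and then $v=0$ by \eqref{eq:sys}. This contradicts $z\neq0$.

(ii) Let $(\ell,\ell')$ be a component of $\{s>0\}$ with $\ell>0$, where $\ell'=\infty$ is allowed. By Lemma \ref{L:basic}(ii), $\ell>r_0$. We claim that $\ell<r_1$. Since $s$ tends to $0$ at both ends, it has a maximum point $r^*\in(\ell,\ell')$, where $\theta=0$. If $\ell\geq r_1$, then by \eqref{eq:diss} $E$ is nonincreasing and not constant on $[r^*,\ell')$. Its limit at $\ell'$ is nonnegative, because $E\geq V(s)\to0$. Therefore $V(s(r^*))=E(r^*)>0$, a contradiction.

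Between the left endpoints of two consecutive such components, $\varphi$ increases by $\pi/2$ within the region $s>0$, by Lemma \ref{L:basic}(i). In that region $\varphi'\leq2\omega+f^*$ for $r>r_0$, by \eqref{eq:phi}. These endpoints are thus at a distance at least $\pi/(4\omega+2f^*)$ from each other, and they all lie in $(r_0,r_1)$. Every second node is such an endpoint, so the number of nodes is at most
\[
3+\frac{4(2\omega+f^*)\,r_1}{\pi}. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCDM} M. Balabane, T. Cazenave, A. Douady, F. Merle, \emph{Existence of excited states for a nonlinear Dirac field}, Comm. Math. Phys. \textbf{119} (1988), 153--176.

\bibitem{BCV} M. Balabane, T. Cazenave, L. V\'azquez, \emph{Existence of standing waves for Dirac fields with singular nonlinearities}, Comm. Math. Phys. \textbf{133} (1990), 53--74.

\bibitem{BGK} H. Berestycki, T. Gallou\"et, O. Kavian, \emph{\'Equations de champs scalaires euclidiens non lin\'eaires dans le plan}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{297} (1983), 307--310.

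\bibitem{BL1} H. Berestycki, P.-L. Lions, \emph{Nonlinear scalar field equations, I. Existence of a ground state}, Arch. Rational Mech. Anal. \textbf{82} (1983), 313--345.

\bibitem{BL2} H. Berestycki, P.-L. Lions, \emph{Nonlinear scalar field equations, II. Existence of infinitely many solutions}, Arch. Rational Mech. Anal. \textbf{82} (1983), 347--375.

\bibitem{BC} N. Boussa\"{\i}d, A. Comech, \emph{Nonlinear Dirac Equation: Spectral Stability of Solitary Waves}, Math. Surveys Monogr. \textbf{244}, Amer. Math. Soc., 2019.

\bibitem{CV} T. Cazenave, L. V\'azquez, \emph{Existence of localized solutions for a classical nonlinear Dirac field}, Comm. Math. Phys. \textbf{105} (1986), 35--47.

\bibitem{Co} S. Coleman, \emph{Q-balls}, Nuclear Phys. B \textbf{262} (1985), 263--283.

\bibitem{ELS} M. J. Esteban, M. Lewin, \'E. S\'er\'e, \emph{Variational methods in relativistic quantum mechanics}, Bull. Amer. Math. Soc. \textbf{45} (2008), 535--593.

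\bibitem{ES} M. J. Esteban, \'E. S\'er\'e, \emph{Stationary states of the nonlinear Dirac equation: a variational approach}, Comm. Math. Phys. \textbf{171} (1995), 323--350.

\bibitem{FLR} R. Finkelstein, R. LeLevier, M. Ruderman, \emph{Nonlinear spinor fields}, Phys. Rev. \textbf{83} (1951), 326--332.

\bibitem{GV} D. Gontier, H. Van Den Bosch, \emph{The Keller problem for the lowest positive eigenvalue of Dirac operators with Lorentz scalar potentials}, arXiv:2610.36240 (2026).

\bibitem{JWZ} W. Jiang, R. Wu, F. Zhang, \emph{A monotonicity trick for stationary nonlinear Dirac equations on flat tori}, arXiv:2612.05149 (2026).

\bibitem{JK} C. Jones, T. K\"upper, \emph{On the infinitely many solutions of a semilinear elliptic equation}, SIAM J. Math. Anal. \textbf{17} (1986), 803--835.

\bibitem{LT} L. Le Treust, \emph{Existence of nodal solutions for Dirac equations with singular nonlinearities}, Ann. Henri Poincar\'e \textbf{14} (2013), 1383--1411.

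\bibitem{Me} F. Merle, \emph{Existence of stationary states for nonlinear Dirac equations}, J. Differential Equations \textbf{74} (1988), 50--68.

\bibitem{Mi} C. Miranda, \emph{Un'osservazione su un teorema di Brouwer}, Boll. Un. Mat. Ital. (2) \textbf{3} (1940), 5--7.

\bibitem{Ou} H. Ounaies, \emph{Perturbation method for a class of nonlinear Dirac equations}, Differential Integral Equations \textbf{13} (2000), 707--720.

\bibitem{So} M. Soler, \emph{Classical, stable, nonlinear spinor field with positive rest energy}, Phys. Rev. D \textbf{1} (1970), 2766--2769.

\end{thebibliography}

\end{document}
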